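# A short proof of the Omori–Yau principle for spacelike translators in Lorentzian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer, Martín and Sánchez proved the Omori–Yau maximum principle for the drift Laplacian on spacelike translating solitons whose mean curvature has controlled growth. We give a one-page proof of a stronger statement, using only the Gauss equation and the second variation of arc length. We also obtain their nonexistence theorem by one integration by parts. This argument gives a sharp bound on the velocity of every complete translator, with no hypothesis on sectional curvature or on the growth of the mean curvature.

## 1. Statements

Manifolds are connected and without boundary. Let $(M^n,g_M)$ be a complete Riemannian manifold, and let
$$F=(\pi,h):\Sigma^n\longrightarrow (M\times\mathbb R,\ g_M-dt^2)$$
be a spacelike immersion, with induced metric $g$ and future unit normal $\nu$. Put
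$$AX=\overline\nabla_X\nu,\qquad H=\operatorname{tr}A,\qquad \Theta=-\langle \nu,\partial_t\rangle\ge1 .$$
We call $\Sigma$ a *$c$-translator* if $H=c\Theta$ for a constant $c>0$. Negative velocities reduce to this case by the reflection $t\mapsto -t$. The drift Laplacian is
$$\Delta_{ch}u=\Delta u-c\langle\nabla h,\nabla u\rangle .$$
The *Omori–Yau principle* holds for an operator $L$ if, for every $u\in C^2(\Sigma)$ bounded above, there are points $x_j$ with
$$u(x_j)\to\sup u,\qquad |\nabla u(x_j)|\to0,\qquad \limsup Lu(x_j)\le0 .$$

Fix $o\in\Sigma$. Let $r$ be the $g$-distance from $o$, and let $r_M=\operatorname{dist}_M(\pi(o),\pi(\cdot))$. A function $G:[0,\infty)\to(0,\infty)$ is *admissible* if it is continuous and nondecreasing, and
$$\phi_G(s):=\int_0^s\frac{dt}{G(t)}\longrightarrow\infty\qquad (s\to\infty).$$

The main theorem of [FMS] (Theorem II, together with Theorem 4.2) is the following.

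**Theorem A** (Ferrer–Martín–Sánchez). *Suppose $\operatorname{Sec}_M\ge-\kappa$ with $\kappa\ge0$. Let $\Sigma$ be a $c$-translator which is properly immersed or complete.*

1. *If $H\le G(r)$ for some admissible $G$, the Omori–Yau principle holds for $\Delta_{ch}$.*
2. *If $\kappa=0$, it suffices that $H\le G(r)$ for some continuous $G$.*
3. *If $\Sigma$ is an entire graph and $H\le G^M(r_M)$, where $G^M=G\circ\phi_G$ for an admissible $G$, then the hypothesis of (1) holds.*

Two points about the formulation need comment.

* Properness is not written in the statement in [FMS], but the proof there uses it, through Corollary 3.13. Some such hypothesis is necessary. The graph of $\log\cosh x_1$ over the open unit ball of $\mathbb R^n$ is a $1$-translator on which $H$ and $h$ are bounded, and yet $\Delta_hh\equiv1$.
* We use the definition of $G^M$ in [FMS, §3.4]. The formula printed in their Theorem II omits the outer $G$. Read literally, that hypothesis always fails at $o$, where it says $H\le0$.

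### Previous work

The principle for $\Delta$ is due to Omori [O] and Yau [Y]. Ratto, Rigoli and Setti [RRS] and Borbély [B] extended it to Ricci bounds of the form $-G(r)^2$; see [AMR] for a general account. The principle for $\Delta$ does not directly give Theorem A, because the drift $c\nabla h$ may be unbounded.

Chen and Qiu [CQ] proved a principle with drift and excluded complete spacelike translators in pseudo-Euclidean space. Batista and de Lima [BL] treated Lorentzian products when $H$ is bounded. The strongest results I know for unbounded $H$ are Theorem A and its consequence [FMS, Corollary I]: if in addition $\operatorname{Ric}_M\ge0$, no entire translating graph satisfies these growth bounds.

The proof in [FMS], the only one I know, has three stages. It first estimates the Bakry–Émery tensor. It then derives a comparison theorem for $\Delta_{ch}r$ from Bochner's formula, a Riccati inequality, an auxiliary ODE and a Sturm comparison, after smoothing $G$. Finally it runs a barrier argument, with Calabi's trick and a maximum principle for weak solutions at the cut locus.

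### What is new

Our proof uses none of these three stages. The observation behind it is that the drift can be discarded: it has size $O(G(r))$, while the gradient along an Omori–Yau sequence can be made $o(1/G(r))$. The soliton equation then plays no role, and we prove the following more general statement.

**Theorem B.** *Suppose $\operatorname{Sec}_M\ge-\kappa$ with $\kappa\ge0$. Let $\Sigma$ be any spacelike hypersurface, properly immersed or complete, with*
$$\max\{\Theta,|H|\}\le G(r)$$
*for an admissible $G$. Then for every $u\in C^2(\Sigma)$ bounded above there are points $x_j$ with*
$$u(x_j)\to\sup u,\qquad G(r(x_j))\,|\nabla u(x_j)|\to0,\qquad \limsup\Delta u(x_j)\le0 .$$

Nonexistence needs no maximum principle at all.

**Theorem C.** *If $\operatorname{Ric}_M\ge-(n-1)k^2$ with $k\ge0$, then every complete $c$-translator satisfies $c\le(n-1)k$. The constant is sharp. In particular, if $\operatorname{Ric}_M\ge0$, there is no complete translator.*

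Section 2 proves Theorems B and A(1). Section 3 proves Theorems C and A(2). Section 4 proves A(3) and recovers Theorem I and Corollary I of [FMS]. No result of [FMS] is assumed, nor any version of the Omori–Yau principle.

The individual tools are classical. Completing the square in the Gauss equation is as in Cheng–Yau [CY], and the linear test fields in the second variation go back to Yau [Y]. Penalizing by a function of $\phi_G(r)$ is standard [AMR, B], and the extra factor $1/G$ in the gradient is already visible in [B, (1.3)]. Playing the divergence theorem against volume growth is also a familiar idea; see [ACN] for a version with bounded vector fields.

## 2. The maximum principle

The decomposition $\partial_t=-\nabla h+\Theta\nu$ gives
$$|\nabla h|^2=\Theta^2-1,\qquad\text{and hence}\qquad g\le\pi^*g_M=g+dh^2\le\Theta^2g. \tag{2.1}$$

### Proof of Theorem B

Note that $G\ge G(0)\ge\Theta(o)\ge1$.

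**Step 1: $\Sigma$ is complete.** Suppose $F$ is proper. Along any curve of length less than $R$ starting at $o$, we have $\Theta\le\max_{[0,R]}G$. Also $F^*(g_M+dt^2)\le2\Theta^2g$ by (2.1). So $F$ maps the ball $\{r<R\}$ into a bounded subset of the complete Riemannian product $M\times\mathbb R$. By properness this ball is relatively compact, and completeness follows. This step uses only that $\Theta\le G(r)$ with $G$ continuous.

**Step 2: the Ricci curvature.** Let $X,Y$ be orthonormal tangent vectors of $\Sigma$. By (2.1),
$$|\pi_*X\wedge\pi_*Y|^2=1+dh(X)^2+dh(Y)^2\le\Theta^2 .$$
The curvature tensor of the product is pulled back from $M$, so the ambient sectional curvature of $X\wedge Y$ is at least $-\kappa\Theta^2$. The Gauss equation, with timelike normal, gives
$$\operatorname{Sec}_\Sigma(X,Y)\ge-\kappa\Theta^2-\langle AX,X\rangle\langle AY,Y\rangle+\langle AX,Y\rangle^2 .$$
Sum over an orthonormal basis of $X^\perp$ and use $|AX-\frac H2X|^2\ge0$. With $b=(n-1)\kappa+\frac14$, we get
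$$\operatorname{Ric}_\Sigma(X,X)\ge-(n-1)\kappa\Theta^2-H\langle AX,X\rangle+|AX|^2\ge-b\,G(r)^2 . \tag{2.2}$$

**Step 3: the points and the gradient.** If $u$ attains its supremum, a constant sequence works, so assume it does not. For $\varepsilon>0$, the function $u-\varepsilon\phi_G(r)$ tends to $-\infty$ at infinity, so it has a maximum point $x=x_\varepsilon$. For every $y\in\Sigma$,
$$u(x_\varepsilon)\ge u(y)-\varepsilon\phi_G(r(y)).$$
Hence $u(x_\varepsilon)\to\sup u$ as $\varepsilon\to0$. Since the supremum is not attained, $R:=r(x)>1$ for small $\varepsilon$.

Put $K=G(R)\ge1$. The function $\phi_G$ is concave and $\phi_G'(R)=1/K$. Therefore
$$u(y)-u(x)\le\varepsilon\big(\phi_G(r(y))-\phi_G(R)\big)\le\frac\varepsilon K\big(r(y)-R\big)\qquad\text{for all }y\in\Sigma. \tag{2.3}$$
Since $r$ is $1$-Lipschitz, it follows that
$$G(r(x))\,|\nabla u(x)|\le\varepsilon . \tag{2.4}$$

**Step 4: the Laplacian.** Let $\sigma:[0,1/K]\to\Sigma$ be the final segment of a unit speed minimizing geodesic from $o$ to $x$. It exists because $1/K\le1<R$. Let $E_1,\dots,E_n$ be a parallel orthonormal frame along $\sigma$, and let $\ell_i(s)$ be the length of the curve
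$$t\longmapsto\exp_{\sigma(t)}\big(sKt\,E_i(t)\big),\qquad 0\le t\le1/K .$$
The function $\ell_i$ is smooth near $s=0$. The curve joins $\sigma(0)$ to $\exp_x(sE_i)$, so
$$r(\exp_x(sE_i))-R\le\ell_i(s)-\ell_i(0).$$
By (2.3), the function $s\mapsto u(\exp_x(sE_i))-\frac\varepsilon K\ell_i(s)$ has a maximum at $0$. Thus $\nabla^2u_x(E_i,E_i)\le\frac\varepsilon K\ell_i''(0)$.

Sum over $i$ and apply the second variation formula. There are no boundary terms, because the curves $t=\text{const}$ are geodesics. We obtain
$$\Delta u(x)\le\frac\varepsilon K\int_0^{1/K}\Big((n-1)K^2-K^2t^2\operatorname{Ric}_\Sigma(\sigma',\sigma')\Big)dt\le\Big(n-1+\frac b3\Big)\varepsilon . \tag{2.5}$$
The last inequality uses (2.2) and the fact that $G(r)\le K$ along $\sigma$.

Letting $\varepsilon\to0$ in (2.4) and (2.5) proves the theorem. ∎

### Proof of Theorem A(1)

Since $H=c\Theta$, Theorem B applies with the admissible function $\max\{1,1/c\}\,G$. Along the resulting sequence,
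$$|\Delta_{ch}u-\Delta u|\le c\Theta|\nabla u|\le G(r)|\nabla u|\longrightarrow0 .\qquad∎$$

## 3. Nonexistence

### Proof of Theorem C

Let $\Sigma$ be a complete $c$-translator, and suppose that $c>(n-1)k$.

The metric $\hat g=\pi^*g_M$ is locally isometric to $g_M$, and it is complete because $\hat g\ge g$. Let $\rho$ be the $\hat g$-distance from $o$. By (2.1), the Riemannian measure of $\hat g$ is $\Theta\,dV$, and $|\nabla\rho|\le\Theta$ almost everywhere. Here $dV$, $\nabla$ and $|\cdot|$ refer to $g$.

By Bishop's volume comparison theorem, a $\hat g$-ball of radius $s$ has at most the volume of a ball of radius $s$ in the simply connected space of curvature $-k^2$. This is at most $C_ns^ne^{(n-1)ks}$. Hence
$$I:=\int_\Sigma e^{-c\rho}\,\Theta\,dV<\infty .$$

Taking the tangential divergence of the parallel field $\partial_t=-\nabla h+\Theta\nu$ gives
$$\Delta h=H\Theta=c\Theta^2 .$$
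Let $\eta=\max\{1-r/R,0\}$. This function is $1/R$-Lipschitz, and it has compact support because $g$ is complete. Multiply the equation by $\eta e^{-c\rho}$ and integrate by parts. Using $|\nabla h|\le\Theta$ in the term containing $\nabla\eta$, we get
$$c\int_\Sigma\Theta^2\eta e^{-c\rho}dV=-\int_\Sigma\langle\nabla h,\nabla(\eta e^{-c\rho})\rangle\,dV\le\frac IR+c\int_\Sigma\Theta|\nabla h|\,\eta e^{-c\rho}dV .$$
But $\Theta|\nabla h|\le\frac12(\Theta^2+|\nabla h|^2)=\Theta^2-\frac12$. Therefore
$$\frac c2\int_\Sigma\eta\,e^{-c\rho}\,dV\le\frac IR .$$
The left side is positive and nondecreasing in $R$, while the right side tends to $0$ as $R\to\infty$. This is a contradiction.

For sharpness, let $n\ge2$ and $k>0$. Write hyperbolic space as $ds^2+e^{2ks}|dy|^2$ with $(s,y)\in\mathbb R\times\mathbb R^{n-1}$. For $0<a<1$, the graph $t=as$ has $\Theta=(1-a^2)^{-1/2}$ and $H=a(n-1)k\,\Theta$. It is complete by (2.1). So every velocity in $(0,(n-1)k)$ occurs. ∎

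### Proof of Theorem A(2)

Step 1 shows that $\Sigma$ is complete, and $\kappa=0$ gives $\operatorname{Ric}_M\ge0$. By Theorem C no such translator exists, so the assertion holds vacuously. ∎

## 4. Bounds in terms of the distance in $M$

In this section $\Sigma$ is an entire spacelike graph, identified with $M$. Along a curve parametrized by $g$-arc length, (2.1) gives $|r_M'|\le\Theta$ almost everywhere. Integrating along curves from $o$, we find that for every continuous $P>0$,
$$\Theta\le P(r_M)\quad\Longrightarrow\quad\phi_P(r_M)\le r . \tag{4.1}$$

### Proof of Theorem A(3)

The hypothesis is $c\Theta\le G(\phi_G(r_M))$. Put $m=\min\{1,c\}$. Evaluating at $o$ gives $G\ge m$, so $\phi_G(s)\le s/m$. Hence $\Theta\le P(r_M)$ with $P(s)=G(s/m)/m$. By (4.1),
$$r\ge\phi_P(r_M)=m^2\phi_G(r_M/m)\ge m^2\phi_G(r_M).$$
Thus $H=c\Theta\le G(r/m^2)$. The function $s\mapsto G(s/m^2)$ is admissible, and it is $G$ itself when $c\ge1$. ∎

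The other two results stated in the introduction of [FMS] now follow quickly.

**Corollary D** ([FMS, Theorem I]). *An entire spacelike graph is complete if $|\nu_M|\le G(r_M)$ for an admissible $G$, where $\nu_M$ is the projection of $\nu$ to $TM$.*

*Proof.* We have $\Theta=\sqrt{1+|\nu_M|^2}\le(1+1/G(0))\,G(r_M)$. By (4.1), $g$-bounded sets are $g_M$-bounded, and hence relatively compact. ∎

**Corollary E** (strengthening [FMS, Corollary I]). *Let $\operatorname{Ric}_M\ge0$ and $c\ne0$. There is no entire solution $v$ of*
$$\operatorname{div}_M\frac{\nabla^Mv}{\sqrt{1-|\nabla^Mv|^2}}=\frac c{\sqrt{1-|\nabla^Mv|^2}},\qquad|\nabla^Mv|<1,$$
*for which $(1-|\nabla^Mv|^2)^{-1/2}$ is bounded either by $G(r)$ with $G$ continuous, or by $G(r_M)$ with $G$ admissible.*

*Proof.* Replacing $v$ by $-v$ if necessary, assume $c>0$. The graph of $v$ is a properly embedded $c$-translator with $\Theta=(1-|\nabla^Mv|^2)^{-1/2}$. It is complete, by Step 1 in the first case and by (4.1) in the second. This contradicts Theorem C. ∎

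The second case includes the logarithmic bound $\Theta\le\log(\alpha r_M+\beta)$ of [FMS, Corollary I], where $\alpha>0$ and necessarily $\beta\ge e$. That corollary also asserts that this bound implies an admissible bound in terms of $r$. To see this, note that $\log(\alpha s+\beta)=G(\phi_G(s))$ for $G(s)=(1+\alpha s/\beta)\log\beta$. The computation in the proof of A(3), with $1$ in place of $c$, then gives $\Theta\le G(r)$.
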